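\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\Om}{\Omega}
\newcommand{\Ca}{\mathcal C}
\newcommand{\Ha}{\mathcal H^1}
\newcommand{\Hc}{\mathcal H^1_\infty}
\newcommand{\Mx}{\mathsf M}
\newcommand{\p}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf 1}
\newcommand{\res}{\llcorner}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\IM}{Im}

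\title[Limiting vorticities without an energy assumption]{Limiting vorticities for the magnetic Ginzburg--Landau equations without an energy assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sandier and Serfaty showed that a mean-field limiting vorticity $\mu$ of the planar magnetic Ginzburg--Landau equations satisfies $-\Delta h+h=\mu$, where the stress-energy tensor of $h$ is divergence-free in finite part. Rodiac described such measures when $h\in H^1$. We remove this hypothesis. Every solution $\mu$ is the sum of countably many Dirac masses, of a measure with density $\pm2|\nabla h|$ on a countably rectifiable set, and of $h\one_{\{\nabla h=0\}}\mathcal L^2$. The function $h$ is locally in $H^1$ exactly when there are no Dirac masses, and these may be dense in a segment. We also show that, in any smooth bounded simply connected domain, a nonzero finite solution $\mu$ with $h=0$ on the boundary has an atom.
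\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem and the main results}
Let $\Om\subset\R^2$ be open. We consider real functions $h\in L^1_\loc(\Om)$ and signed Radon measures $\mu$ such that
\begin{gather}
-\Delta h+h=\mu\quad\text{in }\Om,\label{1}\\
T_h:=2\nabla h\otimes\nabla h-(|\nabla h|^2+h^2)I_2\quad\text{is divergence-free in finite part in }\Om.\label{2}
\end{gather}
Equation \eqref{1} gives $h\in W^{1,p}_\loc$ only for $p<2$, so $T_h$ need not be locally integrable. Condition \eqref{2} means that each row of $T_h$ has the following property, taken from \cite[Chapter 13]{SS07}. We write it with the Hausdorff content $\Hc$, which is comparable to the $1$-capacity used there.

\begin{definition}\label{def}
A vector field $X$ is \emph{divergence-free in finite part} if there are sets $(E_\delta)_{\delta>0}$ such that $\Hc(K\cap E_\delta)\to0$ as $\delta\to0$ for each compact $K\subset\Om$, $X\in L^1(\Om\setminus E_\delta)$, and
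\[
\int_{\Om\setminus\zeta^{-1}(\zeta(E_\delta))}X\cdot\nabla\zeta=0\qquad\text{for all }\delta>0,\ \zeta\in C_c^\infty(\Om).
\]
\end{definition}

For $X\in L^1_\loc$ this is the usual condition $\operatorname{div}X=0$. Our proofs use \eqref{2} only through one consequence: $T_h$ has zero flux through almost every circle with any given center.

\begin{example}
The fundamental solution of $-\Delta+1$ satisfies \eqref{1}--\eqref{2} with $\mu=\delta_0$. The function $h=e^{-|x_1|}$ does so with $\mu=2\Ha\res\{x_1=0\}$, and $h=1$ with $\mu=\mathcal L^2$.
\end{example}

Our main theorem says that no other kind of measure occurs. In particular there is no Cantor part of any dimension.

\begin{theorem}\label{main1}
Let $h$ and $\mu$ satisfy \eqref{1} and \eqref{2}. Then $|\nabla h|$ has a finite approximate limit, still denoted $|\nabla h|$, at $\Ha$-almost every point, and the following hold.
\begin{itemize}
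\item[1)] There are at most countably many points $x_j$ and numbers $a_j\neq0$, a countably $\Ha$-rectifiable set $\Sigma$ and a Borel function $\sigma:\Sigma\to\{\pm1\}$ such that
\begin{equation}\label{dec}
\mu=\sum_ja_j\delta_{x_j}+2\sigma|\nabla h|\,\Ha\res\Sigma+h\one_{\{\nabla h=0\}}\mathcal L^2 .
\end{equation}
At $\Ha$-almost every point of $\Sigma$, the approximate limits of $\nabla h$ from the two sides are nonzero, opposite, and normal to $\Sigma$.
\item[2)] If $V\subset\Om$ is open, then $h\in H^1_\loc(V)$ if and only if $V$ contains no $x_j$.
\end{itemize}
\end{theorem}

Rodiac \cite[Theorem 1.1]{R19} obtained \eqref{dec}, without the first term, assuming $h\in H^1(\Om)$. The general case is anticipated in the conclusion of \cite{R19} as the remaining part of Open problem 14 of \cite{SS07}. By item 2), the further conclusions of \cite{R19} apply wherever there are no atoms.

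The second result concerns zero boundary data.

\begin{theorem}\label{main2}
Let $\Om$ be smooth, bounded and simply connected. Let $h\in W^{1,1}_0(\Om)$ and a finite measure $\mu$ satisfy \eqref{1} and \eqref{2}. If $\mu$ has no atom, then $h=0$ and $\mu=0$.
\end{theorem}

Atoms have to be excluded, as the Green function of a disc with pole at the center shows. The topological hypothesis is also needed, since \cite[Section 2]{R19} contains a solution carried by a circle in an annulus.

The third result shows that the sum in \eqref{dec} need not be locally finite.

\begin{theorem}\label{main3}
\leavevmode
\begin{itemize}
\item[1)] If \eqref{1} and \eqref{2} hold and $\mu$ has a constant sign near an atom, then this atom is an isolated point of $\supp\mu$.
\item[2)] There is a solution of \eqref{1}--\eqref{2} in $\R^2$ for which $\mu$ is finite and purely atomic, $\supp\mu$ is a segment, and $h$ is not constant on this segment.
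\end{itemize}
\end{theorem}

Thus the constancy of $h$ on the components of $\supp\mu$, which is part of \cite[Theorem 1.1]{R19}, does not extend to the general case. We also stress that \eqref{dec} describes sets which carry $\mu$, rather than its closed support.

\begin{example}
Let $K\subset[0,1]$ be a Lebesgue-null Cantor set containing $0$ and $1$. Set $h=\cosh\dist(x_1,K)$ in $(0,1)^2$. Then $T_h$ is diagonal, depends only on $x_1$, and $(T_h)_{11}=-1$, so \eqref{2} holds. The measure $\mu$ has density $2\sinh(|J|/2)$ on the vertical segment through the midpoint of each gap $J$ of $K$. Its support has dimension $1+\dim K$.
\end{example}

\subsection{Connection with the Ginzburg--Landau equations}
Let $\Om$ be smooth, bounded and simply connected. Let $(u_\e,A_\e)$ be critical points of
\[
\frac12\int_\Om|\nabla u-iAu|^2+\frac1{2\e^2}(1-|u|^2)^2+|\operatorname{curl}A-h_{ex}|^2 ,
\]
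and assume that this integral, evaluated with $0$ in place of $h_{ex}$, is $O(\e^{-\alpha})$ for some $\alpha<1/3$. Denote by $\mu_\e$ their vorticity and by $n_\e$ the sum of the absolute values of the degrees of their vortices. By \cite[Theorems 1.7 and 13.1]{SS07}, the following holds along a subsequence.

If $n_\e$ is comparable to $h_{ex}$, then $\mu_\e/h_{ex}$ converges to a finite measure satisfying \eqref{1}--\eqref{2} with $h=1$ on $\p\Om$. If $h_{ex}=o(n_\e)$, then $\mu_\e/n_\e$ converges to a finite measure satisfying \eqref{1}--\eqref{2} with $h=0$ on $\p\Om$.

Theorem \ref{main1} describes the limit in both regimes, with no further hypothesis. The second regime is the subject of Open problem 18 of \cite{SS07}. There, by Theorem \ref{main2}, the limit either vanishes or has an atom.

\subsection{Earlier work}
For $h\in H^1$, Sandier and Serfaty \cite{SS03,SS07} proved that $|\nabla h|$ is continuous, and that $\mu=h\one_{\{\nabla h=0\}}$ if $\mu\in L^p$ with $p>1$. Le \cite{Le} studied measures carried by a smooth curve. Rodiac treated the problem without magnetic field in \cite{R16} and the present one in \cite{R19}. The absolutely continuous part was also identified by Ambrosio, Ponce and Rodiac \cite{APR}, and stability was studied in \cite{R25}. These descriptions all assume $h\in H^1_\loc$, and we know of none without this assumption.

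Non-existence for zero boundary data was proved for star-shaped domains and $h\in H^1_0(\Om)$ in \cite[Theorem 1.2]{R19}, by a Pohozaev identity. That statement does not require $\Delta h$ to be a measure. Theorem \ref{main2} requires $\mu$ to be finite, which is always the case for limiting vorticities.

Related questions arise in potential theory. Mart\'inez-Finkelshtein and Rakhmanov \cite{MR} showed that positive critical measures of the logarithmic energy lie on trajectories of quadratic differentials. B{\o}gvad and Shapiro \cite{BS} studied signed measures with algebraic Cauchy transform.

\subsection{Plan and methods}
In Section \ref{s2} we show that \eqref{2} is equivalent to a symmetrized identity of the kind used for the Euler equations by Delort \cite{De} and Schochet \cite{Sc}. Testing it with the Cauchy kernel, as in \cite{MR}, shows that $(\p_zh)^2$ is a Sobolev function plus a series of double poles. We then prove Theorem \ref{main2} by a degree argument based on the classical $P$-function $|\nabla h|^2-h^2$ (see \cite{Sp}).

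The main difficulty in Theorem \ref{main1} is that the poles need not be isolated, so $|\nabla h|$ has no continuity. Section \ref{s3} uses a blow-up argument to show that the diffuse singular part of $\mu$ charges neither $\Ha$-null sets nor critical points of $h$. In Section \ref{s4} we treat the other points. There we adapt from \cite{R16,R19} the idea of comparing $\p_zh$ with a square root of $(\p_zh)^2$ through a $BV$ function. Section \ref{s5} proves Theorem \ref{main3}.

\subsection{Notation}
We identify $\R^2$ with $\mathbb C$, and write $\p=\frac12(\p_1-i\p_2)$, $\pb=\frac12(\p_1+i\p_2)$, $B_r=B_r(0)$.
\begin{itemize}
\item For a measure or a function $m$ we set $\Ca m(z)=\int\frac{dm(y)}{z-y}$ and $Im(z)=\int\frac{d|m|(y)}{|z-y|}$. Thus $\pb\Ca m=\pi m$.
\item $\Hc(A)$ is the infimum of the sums of radii over covers of $A$ by open discs. It has the same null sets as $\Ha$. Call $\gamma\ge0$ a \emph{Frostman measure} if $\gamma(B_r(z))\le r$ for all $z,r$. Every Borel set $A$ carries one of mass at least $c\Hc(A)$ \cite[Theorem 8.8]{Ma}.
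\item $\Mx$ is the centered Hardy--Littlewood maximal operator, and $\rho_\e$ is a radially decreasing mollifier supported in $B_\e$.
\item Approximate limits are taken in the sense of density. If $v\in W^{1,1}_\loc$, then $\Ha$-almost every point is a Lebesgue point of $v$, with value denoted $v^*$.
\item $k_\e(z)=\bar z/\max(|z|,\e)^2$ is the truncated Cauchy kernel.
\end{itemize}

\section{The equilibrium condition and the non-existence result}\label{s2}

\subsection{Equivalent forms of \eqref{2}}
Assume \eqref{1} and put
\[
f=2\p h,\qquad m=-\frac{\mu}{2\pi},\qquad d_j=m(\{x_j\}),
\]
where the $x_j$ are the atoms of $\mu$. Then $\pb f=\pi m+h/2$ and $\p(h^2)=hf\in L^p_\loc$ for $p<2$. For an open set $U\Subset\Om$ let
\[
m_U=m\res U,\qquad g_U=f-\Ca m_U,\qquad S_U(z)=\sum_{x_j\in U}\frac{d_j^2}{(z-x_j)^2}.
\]
The series converges absolutely where $Im_U<\infty$, hence almost everywhere. Since $\pb g_U=h/2$ in $U$, the function $g_U$ lies in $W^{1,p}_\loc(U)$ for all $p<\infty$ and is continuous.

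\begin{proposition}\label{equiv}
Under \eqref{1}, the following are equivalent.
\begin{itemize}
\item[(a)] Condition \eqref{2} holds.
\item[(b)] For all $a\in\Om$ and almost all $t<\dist(a,\p\Om)$, we have $\oint_{\p B_t(a)}f^2dz+h^2d\bar z=0$.
\item[(c)] For all open $U\Subset\Om$ and all Lipschitz $\ph:U\to\mathbb C$ with compact support,
\begin{equation}\label{sym}
\iint_{x\ne y}\frac{\ph(x)-\ph(y)}{x-y}\,dm_U(x)\,dm_U(y)+2\int\ph g_U\,dm=0 .
\end{equation}
\item[(d)] For all open $U\Subset\Om$, the function $G=f^2-S_U$ is in $L^1_\loc(U)$ and $\pb G=hf$ in $U$.
\end{itemize}
\end{proposition}

\begin{proof}
If $T_1,T_2$ are the rows of $T_h$, then $(T_1-iT_2)\cdot\nabla\zeta=2f^2\pb\zeta-2h^2\p\zeta$. So the two fluxes of $T_h$ through a closed curve vanish if and only if $\oint f^2dz+h^2d\bar z=0$.

\emph{(a)$\Rightarrow$(b).} Fix a row $X$ and $\zeta\in C_c^\infty(\Om)$. Let $\Phi(t)$ be the flux of $X$ through $\{\zeta=t\}$. Apply Definition \ref{def} to $\psi\circ\zeta$, where $\psi(0)=0$ and $\psi'>0$. This does not change the excluded set, so the coarea formula gives $\int_{\R\setminus\zeta(E_\delta)}\psi'\Phi=0$. Hence $\Phi=0$ almost everywhere outside $\zeta(E_\delta)$. The measure of this set is at most $2\|\nabla\zeta\|_\infty\Hc(E_\delta\cap\supp\zeta)$, which tends to $0$. Now take $\zeta$ radial about $a$.

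\emph{(b)$\Rightarrow$(c).} Write $g=g_U$ and $E=2g\,\Ca m_U+g^2$. Then $f^2=(\Ca m_U)^2+E$, and the product rule (mollify $g$) gives
\begin{equation}\label{E}
\pb E=2\pi gm+hf\quad\text{in }U.
\end{equation}
Let $D_t=B_t(a)\Subset U$. By Minkowski's inequality,
\[
\|Im_U\|_{L^2(\p D_t)}\le C\int_U\big|t-|y-a|\big|^{-1/2}d|m|(y),
\]
which is finite for almost every $t$. For such $t$, Fubini's theorem and the residue theorem give
\[
\frac1{2\pi i}\oint_{\p D_t}(\Ca m_U)^2dz=\iint_{x\neq y}\frac{\one_{D_t}(x)-\one_{D_t}(y)}{x-y}\,dm_U\,dm_U .
\]
The diagonal contributes nothing because $(z-x)^{-2}$ has no residue.

Let $\ph=\phi(|\cdot-a|)$ be smooth and supported in a disc $B_r(a)\Subset U$. Multiply (b) by $-\phi'(t)/2\pi i$ and integrate in $t$. We may exchange integrals, since $\int|\one_{D_t}(x)-\one_{D_t}(y)|\,dt\le|x-y|$. The term $(\Ca m_U)^2$ gives the double integral in \eqref{sym}. The other terms give $\pi^{-1}\langle\pb E-\p(h^2),\ph\rangle=2\int\ph g\,dm$.

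Thus the left side of \eqref{sym} is a distribution in $U$ which vanishes on all translates of $\rho_\e$ supported in $U$. It is therefore zero. Lipschitz test functions are obtained by mollification and dominated convergence.

\emph{(c)$\Rightarrow$(d).} Let $\chi\in C^\infty_c(U)$ be equal to $1$ on an open set $V$. Let $z\in V$ satisfy $Im_U(z)<\infty$. We have
\[
|k_\e(w)-k_\e(w')|\le\frac{|w-w'|}{|w||w'|}.
\]
This is clear if $|w|$ and $|w'|$ are on the same side of $\e$. Otherwise take $\e=1$ and use $|1-\bar ww'|^2-|w-w'|^2=(1-|w|^2)(1-|w'|^2)\le0$.

For small $\e$ we have $\chi k_\e(z-\cdot)=k_\e(z-\cdot)-\psi_z$, where $\psi_z(x)=(1-\chi(x))/(z-x)$. Using this function in \eqref{sym} and letting $\e\to0$, dominated convergence gives
\[
(\Ca m_U)^2(z)-S_U(z)+2\,\Ca(\chi gm)(z)=\iint_{x\ne y}\frac{\psi_z(x)-\psi_z(y)}{x-y}\,dm_U\,dm_U .
\]
The right side is holomorphic in $z\in V$. So $G$ differs from $E-2\Ca(\chi gm)$ by a holomorphic function in $V$, and (d) follows from \eqref{E}.

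\emph{(d)$\Rightarrow$(a).} Choose open sets $U_\delta\Subset U'_\delta\Subset\Om$ with $U_\delta$ increasing to $\Om$ as $\delta\downarrow0$. Let $E_\delta$ be the union of $\Om\setminus U_\delta$ and of the discs $B_{\e|d_j|}(x_j)$, $x_j\in U'_\delta$, where $\e$ is so small that the radii sum to less than $\delta$. Since $\sum_{x_j\in U'_\delta}d_j^2(1+|\log|d_j||)<\infty$, the function $\sum_{x_j\in U'_\delta}d_j^2|z-x_j|^{-2}$ is integrable on $\Om\setminus E_\delta$. By (d), so is $T_h$.

Let $\zeta\in C_c^\infty(U)$ with $U\Subset\Om$. By Sard's theorem and the coarea formula, for almost every $t$ the set $\{\zeta=t\}$ is a finite union of closed curves on which $S_U$ can be integrated term by term. Hence $\oint S_U\,dz=0$ there. Testing $\pb G=\p(h^2)$ with the functions $\psi\circ\zeta$ shows that $\oint G\,dz+h^2d\bar z=0$ on almost every level set. The coarea formula now gives the identity in Definition \ref{def}.
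\end{proof}

From now on we assume \eqref{1} and \eqref{2}. The next statement contains item 2) of Theorem \ref{main1}.

\begin{corollary}\label{H1}
If $\mu$ has no atom in an open set $V$, then $f^2\in W^{1,p}_\loc(V)$ for all $p<\infty$, $\pb(f^2)=hf$, and $h$ is locally Lipschitz in $V$. If $h\in H^1_\loc(V)$, then $\mu$ has no atom in $V$.
\end{corollary}

\begin{proof}
Without atoms, (d) says that $f^2\in L^1_\loc$ and $\pb(f^2)=hf$. We bootstrap as in \cite{SS07}. First $f^2\in W^{1,p}_\loc$ for $p<2$. Hence $f$ and $hf$ are in every $L^p_\loc$, $p<\infty$, and $f^2\in W^{1,p}_\loc$. Conversely, a measure in $H^{-1}_\loc$ does not charge points, since they have zero capacity.
\end{proof}

\subsection{Regularity up to the boundary}
Corollary \ref{H1} gives no information near $\p\Om$. The next proof is modelled on the fact that a function in the Hardy space $H^{1/2}$ with nonnegative boundary values is constant \cite{NN}.

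\begin{proposition}\label{bdry}
Under the hypotheses of Theorem \ref{main2}, $h$ is Lipschitz and $q:=f^2\in W^{1,p}(\Om)$ for all $p<\infty$. Moreover $q=|q|\bar\nu^2$ on $\p\Om$, where $\nu$ is the outer normal.
\end{proposition}

\begin{proof}
Let $\phi$ map the unit disc $\D$ conformally onto $\Om$. It extends to a smooth diffeomorphism of the closures. Put $u=h\circ\phi$ and $F=2\p u$. In polar coordinates,
\[
w:=(zF)^2=(ru_r-iu_\theta)^2,\qquad\pb w=k:=z^2|\phi'|^2uF .
\]

\emph{Step 1.} The function $u$ is the potential of the finite measure $\xi=-\Delta u$ for the Green function $\mathcal G(z,y)=\frac1{2\pi}\log\frac{|1-z\bar y|}{|z-y|}$. In particular $F,k\in L^p(\D)$ for $p<2$, and $u\in L^p(\D)$ for $p<\infty$.

On a circle $|z|=r\neq|y|$, the function $r\p_r\mathcal G$ is a combination of two Poisson kernels, so $\int|r\p_r\mathcal G|\,d\theta\le2$. Also $\mathcal G$ is monotone on each of two half circles, so
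\[
\int|\p_\theta\mathcal G|\,d\theta\le2\max_\theta\mathcal G\le\frac1\pi\log\frac{(1-r)+(1-|y|)}{\big|r-|y|\big|}.
\]
The mean of the right side over $r\in(1-\e,1)$ is bounded uniformly in $\e$ and $y$, and tends to $0$ with $\e$ for fixed $y$. Setting $A_\e=\{1-\e<|z|<1\}$ with $\e<1/2$, we get
\begin{equation}\label{green}
\frac1\e\int_{A_\e}|u_r|\le C\|\xi\|,\qquad\lim_{\e\to0}\frac1\e\int_{A_\e}|u_\theta|=0 .
\end{equation}

\emph{Step 2.} Extend $k$ by zero and let $w_0(z)=\pi^{-1}\big(\Ca k(z)+\overline{\Ca k(1/\bar z)}\big)$. Then $w_0$ is real on $\p\D$, and $Q=w-w_0$ is holomorphic in $\D$. Moreover $w_0\in W^{1,p}(\D)$ whenever $k\in L^p$ with $1<p<\infty$.

The function $s(\zeta)=|\IM\sqrt\zeta|$ is subharmonic on $\mathbb C$ and satisfies $|s(\zeta)-s(\zeta')|\le|\zeta-\zeta'|^{1/2}$. As $s(w)=|u_\theta|$, we have $s(Q)\le|u_\theta|+|w_0|^{1/2}$. Bound the subharmonic function $s(Q)$ by its Poisson integral on the circle of radius $r$, average over $r\in(1-\e,1)$, and use \eqref{green}. This gives $s(Q)\le\mathcal P$, where $\mathcal P$ is the Poisson integral of the trace of $|w_0|^{1/2}$. Hence
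\begin{equation}\label{tang}
|u_\theta|\le\mathcal P+|w_0|^{1/2}.
\end{equation}

\emph{Step 3.} Since $w_0\in W^{1,p}$ for all $p<2$, \eqref{tang} gives $u_\theta\in L^p(\D)$ for all $p<\infty$. So $\IM w=-2ru_ru_\theta$ and $\IM Q$ belong to $L^{7/4}(\D)$. By M.~Riesz's theorem on each circle, $Q\in L^{7/4}(\D)$. Thus $zF\in L^{7/2}$, $k\in L^3$, and $w_0$ is continuous on $\overline\D$. By \eqref{tang}, $u_\theta$ is bounded.

Split $\xi$ into its restrictions to $\{|y|\le t\}$ and $\{|y|>t\}$. The potential of the first is smooth near $\p\D$. Applying the first bound in \eqref{green} to the potential of the second, and the second bound to $u$, we find
\[
\limsup_{\e\to0}\frac1\e\int_{A_\e}|u_ru_\theta|\le C\|u_\theta\|_\infty|\xi|(\{|y|>t\}).
\]
Letting $t\to1$, we see that the means of $|\IM Q|$ over $A_\e$ tend to $0$. Since $|\IM Q|$ is subharmonic, $Q$ is constant.

Therefore $w$ is continuous on $\overline\D$. With Corollary \ref{H1} near the origin, this shows that $F$ and $k$ are bounded, so $w\in W^{1,p}(\D)$ for all $p<\infty$. By \eqref{green}, $s(w)=0$ on $\p\D$, that is, $w\ge0$ there. Finally $w=(z\phi')^2\,q\circ\phi$, and $z\phi'=|\phi'|\,\nu\circ\phi$ on $\p\D$.
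\end{proof}

\subsection{A degree argument}

\begin{proof}[Proof of Theorem \ref{main2}]
Suppose that $h\not\equiv0$.

\emph{Step 1: $q\ne0$ almost everywhere on $\p\Om$.} We use the similarity principle for systems (see \cite{FHS}). The vector $Y=(q,h^2)^T$ satisfies $\pb Y=(hf,h\bar f)^T$, so $|\pb Y|\le|Y|$. Hence $\pb Y=AY$ for a measurable matrix with $|A|\le1$, which we extend by zero outside $\Om$.

On a disc $B$ of radius at most $1/8$, the equation $N=I_2+\pi^{-1}\Ca(\one_BAN)$ has a continuous solution with $|N-I_2|\le1/3$, by contraction. It lies in every $W^{1,p}(B)$, $p<\infty$, and $\pb N=AN$. So $N^{-1}Y$ is holomorphic in $B\cap\Om$ and continuous up to $B\cap\p\Om$.

Suppose $q$ vanishes on a subset of $\p\Om$ of positive length. Then so does $Y$. By the theorem of F. and M.~Riesz, $Y=0$ in $B\cap\Om$ for some small $B$. The same factorization on interior discs then gives $Y\equiv0$, a contradiction.

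\emph{Step 2.} Let $P=|q|-h^2$. Where $q\ne0$, write locally $q=|q|e^{i\vartheta}$. Dividing $\pb q=hf$ by $q$ gives
\[
\frac{\pb|q|}{|q|}+i\pb\vartheta=\frac{h\bar f}{|q|}=\frac{\pb(h^2)}{|q|}.
\]
This means $\p_1P=|q|\,\p_2\vartheta$ and $\p_2P=-|q|\,\p_1\vartheta$.

Let $\beta:\R\to[0,1]$ be smooth, nondecreasing, and zero on $(-\infty,\e]$ for some $\e>0$. Since $P\le|q|$, the map $v=\beta(P)q/|q|$, set to $0$ where $q=0$, is in $W^{1,p}(\Om)$ for all $p<\infty$. Almost everywhere, either $\nabla v=0$ or
\[
\det\nabla v=\beta(P)\beta'(P)\,|q|\,|\nabla\vartheta|^2\ge0 .
\]
On $\p\Om$ we have $v=b\bar\nu^2$ with $b=\beta(|q|)$. The integral of the Jacobian depends only on the trace. If $\kappa$ denotes the curvature of $\p\Om$, Stokes' formula gives $\int_\Om\det\nabla v=-\int_{\p\Om}b^2\kappa$. This holds first for smooth real $b$, and then in general by approximation.

Thus $\int_{\p\Om}\beta(|q|)^2\kappa\le0$. Let $\beta$ tend to $\one_{(0,\infty)}$. By Step 1 we get $2\pi=\int_{\p\Om}\kappa\le0$, which is absurd.
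\end{proof}

\section{The measure $\mu$ on null sets and at critical points of $h$}\label{s3}

Let $m_s$ be the part of $m$ which has no atoms and is singular with respect to $\mathcal L^2$. This section is devoted to the following result.

\begin{proposition}\label{sing}
Let $Z$ be the union of an $\Ha$-null Borel set and of the set of points where $f$ has approximate limit $0$. Then $|m_s|(Z)=0$. In particular $m_s\ll\Ha$.
\end{proposition}

For $a\in\Om$ and $r,M>0$, we call \emph{rescaling with parameters $(a,r,M)$} the triple
\[
\tilde f(z)=\frac rMf(a+rz),\qquad\tilde m(A)=\frac{m(a+rA)}M,\qquad b(z)=\frac{r^2}Mh(a+rz).
\]
Identity \eqref{sym} is invariant under rescaling. If $B_{4r}(a)\Subset\Om$, then after dropping the tildes Proposition \ref{equiv} gives
\begin{equation}\label{S}
\pb f=\pi m+\frac b2,\qquad f^2=\sum_{x_j\in B_4}\frac{d_j^2}{(z-x_j)^2}+G,\qquad\pb G=bf\qquad\text{in }B_4 .
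\end{equation}
Here $f\in L^{3/2}(B_4)$, $b\in L^6(B_4)$, $G\in L^1_\loc(B_4)$, and $m$ is a finite real measure on $B_4$ with atoms $d_j\delta_{x_j}$. To such a triple we attach
\[
\alpha=\sum|d_j|\delta_{x_j},\qquad k=bf\one_{B_4}\in L^{6/5},\qquad W=\Big(\sum\frac{d_j^2}{|z-x_j|^2}\Big)^{1/2},\qquad R=W+(Ik)^{1/2}.
\]

\begin{lemma}\label{major}
For a solution of \eqref{S} there is a holomorphic function $H$ in $B_4$ such that $|f^2-H|\le R^2$ almost everywhere. Moreover $\|R\|_{L^1(B_4)}\le C(\|\alpha\|+\|k\|_{6/5}^{1/2})$, and
\begin{equation}\label{weak}
\Hc(B_4\cap\{\Mx R>\lambda\})\le C\Big(\frac{\|\alpha\|}\lambda+\frac{\|k\|_{6/5}}{\lambda^2}\Big)\qquad\text{for all }\lambda>0 .
\end{equation}
\end{lemma}

\begin{proof}
Take $H=G-\pi^{-1}\Ca k$. The $L^1$ bound follows from $W\le I\alpha$.

Put $\Theta(z)=\sup_r\alpha(B_r(z))/r$. When averaging $W$ over $B_r(z)$, the atoms in $B_{2r}(z)$ contribute at most $C\Theta(z)$ and the others at most $2W(z)$. Also, the mean of $|\cdot-y|^{-1}$ over any disc centered at $z$ is at most $C/|z-y|$. With Jensen's inequality this yields
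\[
\Mx R\le C\big(\Theta+W+(Ik)^{1/2}\big).
\]
Vitali's covering lemma gives $\Hc(\{\Theta>\lambda\})\le C\|\alpha\|/\lambda$.

Let $\gamma$ be a Frostman measure on $B_4$. Where $\Theta\le\lambda$ we have $|z-x_j|\ge|d_j|/\lambda$, so
\[
\int_{\{\Theta\le\lambda\}}W^2d\gamma\le\sum_jd_j^2\int_{|d_j|/\lambda}^\infty\frac{2\,dt}{t^2}=2\lambda\|\alpha\| .
\]
By H\"older's inequality,
\[
(I\gamma)^6(z)\le\Big(\int|z-y|^{-9/10}d\gamma\Big)^5\int|z-y|^{-3/2}d\gamma .
\]
The first factor is bounded, so $\|I\gamma\|_{L^6(B_4)}\le C$ and $\int Ik\,d\gamma\le C\|k\|_{6/5}$. Chebyshev's inequality and Frostman's lemma give \eqref{weak}.
\end{proof}

We shall use cutoff functions. If $\Hc(A)<\delta$, cover $A$ by open discs $D_i$ whose radii sum to less than $\delta$, and let $O=\bigcup D_i$. Let $u=\min(1,\sum\psi_i)$, where $\psi_i$ is the standard Lipschitz cutoff between $D_i$ and $2D_i$. Then $u\in W^{1,1}(\R^2)$, $0\le u\le1$, and
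\begin{equation}\label{cut}
u=1\text{ on }O,\qquad\|\nabla u\|_1\le C\delta,\qquad|\{u\ne0\}|\le C\delta^2,\qquad\Hc(\{u^*=1\})\le C\delta .
\end{equation}
For the last bound, note that if $\gamma$ is a Frostman measure then so is $\gamma*\rho_\e$. Hence $\int u*\rho_\e\,d\gamma\le2\delta$, and we apply Fatou's lemma.

\begin{lemma}\label{comp}
Let $(f_n,m_n,b_n)$ solve \eqref{S}, with $\|f_n\|_{L^{3/2}(B_4)}$ bounded and
\[
\|b_n\|_{L^6(B_4)}+\|\alpha_n\|+m_n^-(B_4)\to0 .
\]
Let $Z_n$ be Borel sets such that $f_n$ has approximate limit $0$ at $\Ha$-almost every point of $Z_n$. Then $m_n^+(Z_n\cap\overline B_1)\to0$.
\end{lemma}

\begin{proof}
It suffices to prove the claim along a subsequence of any given subsequence. We have $\|k_n\|_{6/5}\to0$, so $R_n\to0$ in $L^1(B_4)$. The subharmonic functions $|H_n|^{1/2}\le|f_n|+R_n$ are bounded in $L^1(B_4)$. We may thus assume that $H_n\to H$ locally uniformly. Fix $\ph\in C_c^\infty(B_2)$ with $0\le\ph\le1$ and $\ph=1$ on $\overline B_1$.

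If $H\equiv0$, then $f_n\to0$ in $L^1(B_2)$. Hence $\int\ph\,dm_n\to0$, and so $m_n^+(\overline B_1)\to0$.

Suppose $H\not\equiv0$. By \eqref{weak} there are $\lambda_n\to0$ such that $A_n=B_2\cap\{\Mx R_n>\lambda_n\}$ satisfies $\Hc(A_n)\to0$. For $z\in B_2\setminus A_n$ and $\e<1$,
\begin{equation}\label{bd}
|f_n*\rho_\e(z)|\le\sup_{B_3}|H_n|^{1/2}+\lambda_n\le C .
\end{equation}
If moreover $f_n$ has approximate limit $0$ at $z$, then $R_n\ge|H_n|^{1/2}-|f_n|$ gives $|H_n(z)|^{1/2}\le\Mx R_n(z)\le\lambda_n$. Since $H$ has finitely many zeros in $\overline B_2$, it follows that $\Hc(A_n\cup(Z_n\cap B_2))\to0$.

Let $O_n,u_n$ be associated with this set as in \eqref{cut}, with $\delta_n\to0$. Mollifying the first equation of \eqref{S}, we have
\[
\pi\int\ph u_n\,(m_n*\rho_\e)=-\int(f_n*\rho_\e)\,\pb(\ph u_n)-\frac12\int\ph u_n\,(b_n*\rho_\e).
\]
As $\nabla u_n=0$ in $O_n\supset A_n$, \eqref{bd} bounds the right side by
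\[
C\|\nabla u_n\|_1+C\|f_n\|_{3/2}\|u_n\|_3+C\|b_n\|_6 .
\]
This is independent of $\e$ and tends to $0$. Since $u_n=1$ on the open set $O_n$, the lower limit of the left side as $\e\to0$ is at least $\pi m_n^+(O_n\cap\overline B_1)-\pi m_n^-(B_4)$. The lemma follows.
\end{proof}

To apply Lemma \ref{comp} we need scales at which the field created by distant vorticity is under control. Finding them takes two successive rescalings.

\begin{proof}[Proof of Proposition \ref{sing}]
Suppose the claim fails. Changing $h$ into $-h$ if necessary, we may assume that $\tau:=m_s^+\res Z\neq0$. This measure is singular with respect to both $m-\tau$ and $\mathcal L^2$. By differentiation of measures there is a point, which we take to be $0$, such that
\begin{equation}\label{dens}
|m-\tau|(\overline B_r)=o(\tau(\overline B_r)),\qquad\tau(\overline B_r)/r^2\to\infty\qquad(r\to0).
\end{equation}

\emph{Step 1: first rescaling.} Fix $B_{r_0}\Subset\Om$ and write $\mathfrak m(r)=|m|(\overline B_r)$. By \eqref{dens} we can choose $r_n\to0$ such that
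\[
\Lambda_n:=\mathfrak m(r_n)/r_n^2\to\infty,\qquad\mathfrak m(s)\le2\Lambda_ns^2\quad\text{for }r_n\le s\le r_0 .
\]
Indeed, take $r_n$ almost maximizing $\mathfrak m(s)/s^2$ on $[1/n,r_0]$.

In $B_{r_0/2}$, the function $h$ differs by a bounded function from $\int_{B_{r_0}}\log\frac{|z-y|}{2r_0}dm(y)$. Minkowski's inequality therefore gives, for $r_n\le s\le r_0/2$ and every $\delta\in(0,r_0)$,
\[
\Big(\frac1{|B_s|}\int_{B_s}h^6\Big)^{1/6}\le C+C\int_s^{r_0}\mathfrak m(t)\frac{dt}t\le C_\delta+C\delta^2\Lambda_n .
\]
So these means are $o(\Lambda_n)$, uniformly in $s$.

Let $(f_n,m_n,b_n)$ be the rescaling with parameters $(0,r_n,\mathfrak m(r_n))$, and rescale $\tau$ to $\tau_n$ in the same way as $m$. Put $\omega_n=m_n+b_n/2\pi$, so that $\pb f_n=\pi\omega_n$. Then
\begin{equation}\label{resc}
\tau_n(\overline B_1)\to1,\qquad|m_n-\tau_n|(B_{20})\to0,\qquad\|b_n\|_{L^6(B_{20})}\to0,
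\end{equation}
and $|m_n|(B_s)+|\omega_n|(B_s)\le Cs^2$ for $1\le s\le s_n:=r_0/(2r_n)$.

We have $f_n=\Ca(\omega_n\res B_{s_n})+(r_n\Lambda_n)^{-1}g(r_n\,\cdot)$ for a fixed function $g$ holomorphic in $B_{r_0/2}$. On $B_{10}$, the second derivative of the last term is $O(r_n/\Lambda_n)$. That of $\Ca(\omega_n\res(B_{s_n}\setminus B_{20}))$ is at most $C\int_{B_{s_n}\setminus B_{20}}|y|^{-3}d|\omega_n|\le C$. Finally $\Ca(b_n\one_{B_{20}})$ is uniformly bounded. Hence there are complex affine functions $\ell_n$ such that
\begin{equation}\label{aff}
f_n=\Ca(m_n\res B_{20})+g_n,\qquad|g_n-\ell_n|\le C\quad\text{in }B_{10}.
\end{equation}
The $\ell_n$ may be unbounded.

\emph{Step 2: the mass lies where $\ell_n$ is small.} Let $\ph$ be the cutoff from the proof of Lemma \ref{comp}, and let $T_n=L(1+|\ell_n'|)^{1/2}$ with $L\ge1$. The function $\ph\bar\ell_n/(|\ell_n|^2+T_n^2)$ is bounded by $1/T_n$, and its Lipschitz constant is at most $C(1/T_n+|\ell'_n|/T_n^2)\le C/L$. Using it in \eqref{sym} for $m_n$ and $U=B_{20}$, we get
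\[
\Big|\int\ph\,\frac{|\ell_n|^2}{|\ell_n|^2+T_n^2}\,dm_n\Big|\le\frac CL .
\]
Fix $L$ so that $C/L\le1/8$. By \eqref{resc}, the set $K_n=\overline B_1\cap\{|\ell_n|\le T_n\}$ satisfies $\tau_n(K_n)\ge1/2$ for large $n$.

\emph{Step 3: second rescaling.} Pick $p_n\in K_n$ and let $t_n=\min(2,2T_n/|\ell_n'|)$. Then $K_n\subset\overline B_{t_n}(p_n)$ and $B_{4t_n}(p_n)\subset B_9$. On $B_{4t_n}(p_n)$ we have $|\ell_n|\le9T_n$. Also $t_nT_n\le4L^2$, as one sees by separating the cases $|\ell_n'|\le1$ and $|\ell_n'|>1$.

Rescale $(f_n,m_n,b_n)$ with parameters $(p_n,t_n,1)$, obtaining a solution $(\hat f_n,\hat m_n,\hat b_n)$ of \eqref{S}. By \eqref{aff}, $\hat f_n$ is in $B_4$ the Cauchy transform of a measure of bounded mass plus a uniformly bounded function. So it is bounded in $L^{3/2}(B_4)$. Next, $\|\hat b_n\|_{L^6(B_4)}\le t_n^{5/3}\|b_n\|_{L^6(B_9)}\to0$. Since $\tau_n$ is positive and has no atoms, the atomic part and the negative part of $\hat m_n$ in $B_4$ have mass at most $|m_n-\tau_n|(B_{20})\to0$.

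Lemma \ref{comp} therefore applies to the rescaled copies $Z_n$ of $Z$. But $\hat m_n^+(Z_n\cap\overline B_1)\ge\tau_n(K_n)\ge1/2$, a contradiction.
\end{proof}

\section{The measure $\mu$ at regular points of $h$}\label{s4}

The remaining assertions of Theorem \ref{main1} are local and behave well under rescaling. We therefore work with one fixed solution of \eqref{S}, and constants may depend on it.

\begin{lemma}\label{trunc}
For each integer $\lambda\geq1$ there are an open set $O_\lambda$ containing the atoms, and functions $\eta_\lambda,q_\lambda\in W^{1,1}(B_2)$, with the following properties.
\begin{itemize}
\item[(i)] $0\le\eta_\lambda\le1$, and $\eta_\lambda=0$ in $O_\lambda$.
\item[(ii)] $|f*\rho_\e|\le C+\lambda$ in $B_2\setminus O_\lambda$ for $\e<1$.
\item[(iii)] $q_\lambda=f^2$ and $\pb q_\lambda=bf$ almost everywhere in $B_2\setminus O_\lambda$.
\item[(iv)] At $\Ha$-almost every point of $B_2$ we have $\eta_\lambda^*>0$ for some $\lambda$.
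\end{itemize}
In particular $f^2$ has a finite approximate limit $q$ at $\Ha$-almost every point of $B_2$, and $q=q_\lambda^*$ wherever $q^*_\lambda$ exists and $\eta^*_\lambda>0$.
\end{lemma}

\begin{proof}
Put $\e_j=|d_j|/\lambda$. By \eqref{weak}, the union of $B_4\cap\{\Mx R>\lambda\}$ and of the discs $\overline B_{\e_j}(x_j)$ has content at most $C/\lambda$. Take the corresponding $O_\lambda$ and $u$ from \eqref{cut}, and set $\eta_\lambda=1-u$. This gives (i) and (iv), and (ii) follows as in \eqref{bd}. Define
\[
q_\lambda=G+\sum_jd_j^2\,k_{\e_j}(z-x_j)^2 .
\]
We have $G\in W^{1,6/5}_\loc(B_4)$. The $j$-th term has $W^{1,1}(B_2)$ norm at most $Cd_j^2/\e_j=C\lambda|d_j|$, so the series converges in $W^{1,1}$. This proves (iii). For the last assertion, note that $O_\lambda$ has density zero wherever $\eta_\lambda^*>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Item 2) is Corollary \ref{H1}, and the approximate limit of $|\nabla h|=|f^2|^{1/2}$ exists by Lemma \ref{trunc}. It remains to identify the non-atomic part of $\mu$.

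\emph{Step 1: the absolutely continuous part.} We use \cite[Theorem 1.1]{APR}: if $\Delta h$ is a Radon measure, then $\nabla h$ is approximately differentiable almost everywhere, and the trace of its approximate differential is the density of the absolutely continuous part $(\Delta h)_a$.

Approximate derivatives of two functions agree almost everywhere on the set where the functions agree. So (iii) and (iv) give $2f\pb_{\rm ap}f=bf$ almost everywhere, and $\pb_{\rm ap}f=0$ almost everywhere on $\{f=0\}$. In the original variables, $2\pb_{\rm ap}f=h\one_{\{f\ne0\}}$. The real part of the left side is the trace in question. Hence $(\Delta h)_a=h\one_{\{\nabla h\ne0\}}$, and $\mu_a=h\one_{\{\nabla h=0\}}\mathcal L^2$.

\emph{Step 2: a function of bounded variation.} Fix $\lambda$. Fix also a disc whose closure avoids $0$, a branch of the square root on it, and a smooth function $\chi\ge0$ compactly supported in it. Define
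\[
v=\eta_\lambda\,\chi(q_\lambda),\qquad\psi=\eta_\lambda\,\frac{\chi(q_\lambda)}{\sqrt{q_\lambda}},\qquad\theta=\psi f .
\]
Both $v$ and $\psi$ are in $W^{1,1}\cap L^\infty(B_2)$ and vanish in $O_\lambda$. By (iii), $\theta^2=v^2$. In particular $\theta$ is real and bounded. We claim that
\begin{equation}\label{prod}
\pb\theta=\pi\psi^*m+\tfrac12\psi b+f\,\pb\psi\quad\text{in }B_2,\qquad f\,\pb\psi\in L^1(B_2).
\end{equation}
The corresponding identity holds for $f*\rho_\e$, $m*\rho_\e$ and $b*\rho_\e$. The last term passes to the limit by (ii), since $\nabla\psi=0$ in $O_\lambda$. For the first term and a test function $\ph$, we have
\[
\int\ph\psi\,(m*\rho_\e)=\int(\ph\psi)*\rho_\e\,dm .
\]
By Proposition \ref{sing}, and because the atoms lie in $O_\lambda$, $|m|$-almost every point is a Lebesgue point of $\psi$. Dominated convergence proves \eqref{prod}. As $\theta$ is real, \eqref{prod} shows that $\theta\in BV(B_2)$.

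\emph{Step 3: the singular part.} Let $Y$ be the set of common Lebesgue points of $\eta_\lambda$ and $q_\lambda$ at which $\eta_\lambda^*\chi(q^*_\lambda)>0$. On $Y$ we have $v^*>0$ and $\psi^*=v^*/\sqrt q$.

Since $\theta^2=v^2\in W^{1,1}$, the chain rule in $BV$ \cite[Theorem 3.96]{AFP} gives $\tilde\theta D^c\theta=0$. Here $\tilde\theta$ is the approximate limit of $\theta$, and $D^c\theta$ is the Cantor part of its derivative. As $|\tilde\theta|=v^*>0$ on $Y$, we get $D^c\theta\res Y=0$.

The jump set $J_\theta$ is countably $\Ha$-rectifiable. On $J_\theta\cap Y$ the traces of $\theta$ are $\pm v^*$. Orient the normal $\nu\in\mathbb C$ toward the positive trace. Then the singular part of $\pb\theta$ on $Y$ is $v^*\nu\,\Ha\res(J_\theta\cap Y)$. Comparing with \eqref{prod}, we obtain
\[
\pi m_s\res Y=\sqrt q\,\nu\;\Ha\res(J_\theta\cap Y).
\]
Since $m$ is real, $\sqrt q\,\nu=\pm|q|^{1/2}$ at $\Ha$-almost every point of $J_\theta\cap Y$. Thus $-2\pi m_s\res Y$ has density $\pm2|\nabla h|$ there. The one-sided approximate limits of $f=\theta/\psi$ are $\pm\sqrt q$. So those of $\nabla h=\bar f$ are $\pm|q|^{1/2}\nu$.

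\emph{Step 4: conclusion.} By Lemma \ref{trunc}, countably many choices of the rescaling, of $\lambda$ and of $\chi$ give sets $Y$ which cover $\{q\ne0\}$ up to an $\Ha$-null set. By Proposition \ref{sing}, $m_s$ is carried by their union. Taking for $\Sigma$ the union of the sets $J_\theta\cap Y$ gives \eqref{dec}.
\end{proof}

\section{The atoms of $\mu$}\label{s5}

\begin{proof}[Proof of Theorem \ref{main3}, item 1)]
We use an iteration of De Giorgi type. We may assume that the atom is at $0$ and that $m\ge0$ near $0$. Let $d=m(\{0\})$ and $\e>0$. Choose a disc $U$ centered at $0$ such that $m_U=d\delta_0+m'$ with $m'\ge0$ and $\|m'\|\le\e$. Then choose $r$ with $B_{2r}\Subset U$ and $r\sup_{B_{2r}}|g_U|\le\e$.

Put $r_k=r(1+2^{-k})$ and $n_k=m'(B_{r_k})$. Let $\psi_k$ be the radial Lipschitz cutoff between $B_{r_{k+1}}$ and $B_{r_k}$. We apply \eqref{sym} to $\ph=z\psi_k$, whose Lipschitz constant is at most $C2^k$.

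The pairs containing the origin contribute $2d\int\psi_k\,dm'\ge2dn_{k+1}$. The term with $g_U$ is at most $4\e n_k$ in modulus. Among the other pairs, only those with a point $x\in B_{r_k}$ matter. If $y\in B_{r_j}\setminus B_{r_{j+1}}$ with $j\le k-2$, then $|x-y|\ge r2^{-j-2}$, so the kernel is at most $C2^j$. If $y\notin B_{r_0}$, it is at most $C$. For the remaining $y$ we use the Lipschitz bound. Therefore, with an absolute constant $C$,
\[
d\,n_{k+1}\le Cn_k\Big(\e+\sum_{j\le k}2^jn_j\Big).
\]
If $12C\e\le d$, induction gives $n_k\le4^{-k}\e$ for all $k$. Hence $m'(B_r)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}, item 2)]
Let $K_0,K_1$ be the modified Bessel functions. Then $K=K_0(|\cdot|)/2\pi$ is the fundamental solution of $-\Delta+1$. Put $\Gamma(t)=\operatorname{sgn}(t)K_1(|t|)/2\pi$. We have $|\Gamma(t)|\le1/(2\pi|t|)$, and $t\Gamma(t)\ge c>0$ for $0<|t|\le1$. For $s>1$ and points $x_i\in(0,1)$ of the real axis, we look for
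\[
h(x,y)=e^{sx}\cos\big(\sqrt{s^2-1}\,y\big)+\sum_ia_iK\big((x,y)-x_i\big),\qquad\mu=\sum_ia_i\delta_{x_i}.
\]
The function $2\p K+1/(2\pi z)$ extends continuously by $0$ at the origin. Thus \eqref{sym} holds as soon as $\sum|a_i|<\infty$, $\sum_{i\ne j}|a_ia_j|/|x_i-x_j|<\infty$, and
\begin{equation}\label{lin}
\sum_{j\ne i}a_j\Gamma(x_i-x_j)=se^{sx_i}\qquad\text{for all }i .
\end{equation}

We choose the points in pairs $x_k^-<x_k^+$, $k\geq 1$, together with weights $w_k\ge1$, and write $\Gamma_k=\Gamma(x_k^+-x_k^-)$. At stage $k$, pick a new point $x_k^-$ in the $k$-th interval of a countable base of $(0,1)$. Pick $\delta_k>0$ such that $x^-_k$ is at distance at least $2\delta_k$ from $1$ and from all earlier points. Then choose first $w_k$, and next $x_k^+\in(x_k^-,x_k^-+\delta_k)$, so that
\[
w_k\ge\frac4{\pi\delta_k}\sum_{j<k}\frac{w_j}{\Gamma_j},\qquad\frac{w_k^2}{\Gamma_k\delta_k}\le2^{-k}.
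\]
It follows that, for $x\in\{x_k^-,x_k^+\}$,
\begin{equation}\label{rows}
\sum_{j\ne k}\sum_\pm\frac{w_j}{2\pi\Gamma_j|x-x_j^\pm|}\le\frac{w_k}4+\sum_{j>k}\frac{2^{-j}}\pi\le\frac{w_k}2 .
\end{equation}

Take $t_k^\pm=\Gamma_ka_k^\pm$ as unknowns, with the norm $\sup|t_k^\pm|/w_k$. In \eqref{lin}, the interactions within pairs define the isometry $(t_k^-,t_k^+)\mapsto(-t_k^+,t_k^-)$. By \eqref{rows}, the other interactions define an operator of norm at most $1/2$. So \eqref{lin} is solved by a Neumann series, and $|a_k^\pm|\le Cw_k/\Gamma_k$. Both sums above are then at most $C\sum w_k^2/\Gamma_k<\infty$. By Proposition \ref{equiv}, $h$ satisfies \eqref{1} and \eqref{2}.

Each row of the inverse matrix is summable and nonzero. So each $a_i$ has the form $s\sum_jc_je^{sx_j}$, with a nonzero summable sequence $(c_j)$ independent of $s$. This is an entire function of $s$ which is not identically zero. For $s$ outside a countable set, all the $a_i$ are therefore nonzero, and $\supp\mu=[0,1]$. The precise representative of $h$ is infinite at each $x_i$ and finite $\Ha$-almost everywhere. So it is not constant on $[0,1]$.
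\end{proof}

\section{Conclusion}

Every mean-field limiting vorticity of the magnetic Ginzburg--Landau equations splits into point masses, a rectifiable part and a two-dimensional part. The densities of the last two are determined, up to a sign, by the limiting magnetic field. Point masses are the only obstruction to locally finite energy. In a simply connected sample, they must be present in any nonzero limit for which the number of vortices is much larger than the applied field.

These results concern the limiting equations. We do not determine which solutions of \eqref{1}--\eqref{2} are limits of Ginzburg--Landau critical points. In particular we do not know whether the measure in item 2) of Theorem \ref{main3} is such a limit.

\end{document}
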